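\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mR}{\mathcal R}
\newcommand{\mO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{At most 125 lines on smooth quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of machine computation, that a smooth quintic
surface in characteristic zero has at most 125 lines. This implies the bound
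127 of Rams and Sch\"utt. Along the way we show that a line on such a surface
is met by at most 29 others. An explicit example attains this value, so the
bound 28 stated by the same authors has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(d)$ be the largest number of lines on a smooth surface of degree $d$ in
$\PP^3$ over a field of characteristic zero. Classically $M(3)=27$, while the
equality $M(4)=64$ was stated by Segre \cite{Segre} and proved by Rams and
Sch\"utt \cite{RS64}.

No further value is known. The flecnodal divisor of Salmon and Clebsch gives
$M(d)\leq d(11d-24)$ (see \cite{Clebsch}), and Bauer and Rams \cite{BR},
building on \cite{Segre}, lowered this to $11d^2-30d+18$. For quintics the
best bounds so far are
\[
85\leq M(5)\leq 127 .
\]
The lower one is a recent result of Yu and Zhu \cite{YZ}. The upper one is due
to Rams and Sch\"utt \cite[Thm.~1.2]{RS}, and the purpose of this note is to
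prove it in a simpler way.

The argument in \cite{RS} has two parts. The first concerns the \emph{valency}
$v(\ell)$ of a line $\ell$, i.e.~the number of other lines on the surface
which meet $\ell$. It goes through seven ramification types with the help of
computer algebra and arrives at $v(\ell)\leq28$ (\cite[Thm.~1.1]{RS}). The
second part uses auxiliary ruled surfaces and a case analysis to exclude
conics and twisted cubics of high multiplicity from the flecnodal divisor.

We replace the first part by a single local estimate, which comes from
Lagrange's inversion formula. It turns out that the inequality
$v(\ell)\leq 28$ is false. The correct statement is the following.

\begin{theo}\label{thm1}
Every line $\ell$ on a smooth quintic in $\PP^3$ over a field of
characteristic zero satisfies
\[
v(\ell)\leq 29 .
\]
Over $\CC$, equality occurs.
\end{theo}

This affects the proof of $M(5)\leq127$ in \cite{RS}: with $29$ in place of
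$28$, the count for quintics with five coplanar lines in \cite[Cor.~6.1]{RS}
only yields $130$. Nevertheless the bound is true, with a little room to
spare. This is our main result.

\begin{theo}\label{thm2}
Over a field of characteristic zero, a smooth quintic in $\PP^3$ has at most
$125$ lines. In particular, $M(5)\leq127$.
\end{theo}

The key point is that a curve other than a line has multiplicity at most four
in the flecnodal divisor (Proposition~\ref{prop:mult}). This is a consequence
of the chain rule, and it makes the ruled surfaces and the case analysis
unnecessary. The theorem then follows by estimating one intersection number in
two ways.

The framework is taken from earlier work. The fibration induced by a line and
the two kinds of lines go back to Segre \cite{Segre}. From \cite{RS} we borrow
the use of rational functions on a line to bound its valency, the Euler number
estimate (Lemma~\ref{lem:25}), and the idea of applying adjunction to the part
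of the flecnodal divisor residual to the lines. Everything we need from these
papers and from \cite{BR} is proved below.

Section~\ref{s:fib} collects the basic facts on the fibration.
Theorem~\ref{thm1} is proved in Section~\ref{s:val}; the example at the end of
that section is not needed afterwards. Section~\ref{s:flec} deals with the
flecnodal divisor, and Section~\ref{s:pf} contains the final count.

\begin{conv}
A surface and finitely many lines on it are defined over a finitely generated
field, which embeds into $\CC$. Hence we work over $\CC$. Throughout,
$X=V(f)\subset\PP^3$ is a smooth quintic and $H$ is its hyperplane class.
References to \cite{RS} follow the numbering of the arXiv version.
\end{conv}

\section{The fibration induced by a line}\label{s:fib}

We have $K_X=H$ and $e(X)=55$. By adjunction, an irreducible curve
$C\subset X$ satisfies
\begin{equation}\label{eq:adj}
C^2\geq-2-\deg(C),
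\end{equation}
and a line has self-intersection $-3$. So lines do not move on $X$, and there
are only finitely many of them. The Gauss map of $X$ is finite, because it is
given by sections of the ample bundle $\mO_X(4)$ without common zero. In
particular, all plane sections of $X$ are reduced. We call a plane
\emph{split} if it cuts $X$ in five lines.

Let $\ell\subset X$ be a line. In coordinates $(w:x:y:z)$ with $\ell=V(y,z)$
we have
\[
f\equiv z\,a(w,x)-y\,b(w,x) \mod (y,z)^2,
\]
where the quartic forms $a,b$ have no common zero on $\ell$, since $X$ is
smooth. Thus $z/y$ extends to a morphism
\[
\pi:X\to\PP^1 .
\]
Its fibers are the quartics residual to $\ell$ in the planes through $\ell$,
and the lines in these fibers are exactly the lines counted by $v(\ell)$. The
restriction $\pi|_\ell=b/a$ has degree four. Writing $r_P+1$ for its
ramification index at $P\in\ell$, we get from the Hurwitz formula
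\begin{equation}\label{eq:hurwitz}
\sum_{P\in\ell}r_P=6,\qquad 0\leq r_P\leq3 .
\end{equation}
If $r_P=0$, then the fiber $F_P$ through $P$ is smooth at $P$ and transversal
to $\ell$. Let $m_P$ denote its tangent line at $P$.

\begin{Definition}[cf.~{\cite[p.~87]{Segre}}]
Let $n=n(\ell)$ be the intersection multiplicity at $P$ of the plane curves
$m_P$ and $F_P$, for general $P\in\ell$. The line $\ell$ is \emph{of the first
kind} if $n=2$, and \emph{of the second kind} otherwise.
\end{Definition}

The general $m_P$ does not lie on $X$, so $n\in\{2,3,4\}$. It meets $X$ with
multiplicity $n+1$ at $P$.

\begin{lemm}[{\cite[Lemma~8.1]{RS}}]\label{lem:25}
If $\ell$ lies in no split plane, then $v(\ell)\leq25$.
\end{lemm}

\begin{proof}
A smooth fiber of $\pi$ has Euler number $-4$. By the Euler number formula for
fibrations \cite[Prop.~III.11.4]{BHPV}, every fiber $F$ has $e(F)\geq-4$, and
\[
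\sum_F\,(e(F)+4)=e(X)+8=63 .
\]
By assumption, a fiber containing a line consists of a line and an irreducible
cubic, or of two lines and a smooth conic. In the first case
$e(F)\geq2+0-3=-1$, and in the second $e(F)\geq3+2-4=1$. So each line
accounts for at least $5/2$ in the sum, and $v(\ell)\leq 126/5<26$.
\end{proof}

\section{Bounding the valency by Lagrange inversion}\label{s:val}

The aim of this section is the following proposition, whose first claim is
Segre's \cite[p.~88]{Segre}.

\begin{prop}\label{prop:val}
A line of the first kind has $v(\ell)\leq26$. A line of the second kind has
$v(\ell)\leq29$.
\end{prop}

\subsection{A rational function on the line}
Let $P=(w,x,0,0)$ be a general point of $\ell$. Then $m_P$ is spanned by $P$
and a vector $U_P=(*,*,a(P),b(P))$, which is unique modulo $P$. Define $B$ by
\[
f(P+\tau U_P)=B(P)\,\tau^{n+1}+O(\tau^{n+2}).
\]
(Up to normalization, $B$ is the first non-zero one among the functions
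$\mathfrak b_k$ of \cite[\S3]{RS}.) Being a leading coefficient, $B(P)$ does
not change when a multiple of $P$ is added to $U_P$. A linear change of
$(w,x)$ or of $(y,z)$ only multiplies $B$ by a non-zero constant. The entries
of $U_P$ can be chosen rational and homogeneous of degree $4$ in $(w,x)$.
Hence $B$ is a non-zero homogeneous rational function of degree
$(4-n)+4(n+1)$, that is,
\begin{equation}\label{eq:degB}
\sum_{P\in\ell}\ord_P(B)=3n+8 .
\end{equation}
We compare $\ord_P(B)$ with the number $v_P$ of lines $\neq\ell$ on $X$
through $P$.

\begin{lemm}\label{lem:local}
For every $P\in\ell$ the following hold:
\begin{enumerate}
\item[a)] $v_P-\ord_P(B)\leq 2r_P$;
\item[b)] if $n=4$, then $v_P-\ord_P(B)\leq\frac32r_P$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $r=r_P$. We may assume that $P=(1:0:0:0)$ and $T_PX=V(z)$, so that
$a(P)\neq0$. Near $P$, in the chart $w=1$, the surface is a graph
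\[
z=y\,\lambda(x,y),\qquad \lambda=\sum_{j\geq0}\lambda_j(x)\,y^j,
\]
with $\lambda$ holomorphic. The fibers of $\pi$ are the level curves of
$\lambda$, and $\lambda_0$ vanishes to order $r+1$ at $0$. For small
$t\neq0$, the tangent to the level curve at $(t,0)$ is $x=t+u(t)y$, where
$u=-\lambda_1/\lambda_0'$. By the definition of $n$,
\begin{equation}\label{eq:beta}
\lambda\bigl(t+u(t)y,\,y\bigr)=\lambda_0(t)+\beta(t)\,y^n+O(y^{n+1}).
\end{equation}
Now $f$ is the product of $z-y\lambda$ and a unit which restricts to $a$ on
$\ell$. Putting $y=a\tau$, we find $B=-a^{n+2}\beta$. So
$\ord_P(B)=\ord_0(\beta)$.

If $r=0$, then $u$ and $\beta$ are holomorphic at $0$. The only line that can
contribute to $v_P$ is $m_P$, and if it does, then $\beta(0)=0$. This proves
both claims for $r=0$. From now on let $r\geq1$.

Near a general point of $\ell$, solve $x=t+u(t)y$ for $t=x+O(y)$. Lagrange's
inversion formula \cite[\S7.32]{WW} states that
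\[
\lambda_0(t)=\lambda_0(x)+\sum_{j\geq1}\frac{(-y)^j}{j!}\,
(\lambda_0'u^j)^{(j-1)}(x).
\]
We insert this into \eqref{eq:beta} and compare coefficients of $y^j$. This
gives identities between meromorphic functions near $0$:
\begin{align}
\lambda_j&=\frac{(-1)^j}{j!}\,(\lambda_0'u^j)^{(j-1)}
\qquad(1\leq j<n),\label{eq:L1}\\
\lambda_n&=\frac{(-1)^n}{n!}\,(\lambda_0'u^n)^{(n-1)}+\beta .\label{eq:L2}
\end{align}
Let $k\geq0$ be the pole order of $u$ at $0$. Since differentiation does not
remove poles, \eqref{eq:L1} shows that $\lambda_0'u^{n-1}$ is holomorphic.
Hence
\begin{equation}\label{eq:k}
(n-1)k\leq r .
\end{equation}
Each line counted by $v_P$ lies in $F_P$ and gives a factor $x-c_iy$ of
$\lambda$. Writing $\lambda=(h_0(x)+h_1(x)y+\dots)\prod_i(x-c_iy)$, we obtain
\begin{equation}\label{eq:factor}
\lambda_0=x^{v_P}h_0,\qquad
\lambda_1=x^{v_P}h_1-\Bigl(\sum_i c_i\Bigr)\frac{\lambda_0}{x}.
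\end{equation}
In particular, $v_P\leq r+1$.

a) If $\beta$ is holomorphic, then $v_P\leq r+1\leq2r$ suffices. Otherwise
\eqref{eq:L2} shows that $k\geq1$ and that $\beta$ has a pole of order
$nk-r+n-1$. In this case $\lambda_1$ has order $r-k$, whereas $\lambda_0/x$
has the larger order $r$, so \eqref{eq:factor} forces $v_P\leq r-k$. With
\eqref{eq:k} we conclude that
\[
v_P-\ord_0(\beta)\leq(n-1)(k+1)\leq2(n-1)k\leq2r .
\]

b) Let $n=4$. If $k=0$, then $\beta$ is holomorphic, and $v_P\leq r+1$
suffices unless $r=1$. For $r=1$, by \eqref{eq:L1} with $j=1,2$, the lowest
order term of $\lambda$ is a multiple of $(x-u(0)y)^2$, so $v_P\leq1$.

If $k>0$, then $k=1$ and $r=3$ by \eqref{eq:k}. By \eqref{eq:L1}, the
functions $\lambda_0,\lambda_1,\lambda_2$ have orders $4,2,0$. Thus the lowest
order term of $\lambda$ is a multiple of $y^2$, and $v_P=0$. As $\beta$ has a
pole of order $4\leq\frac32r$, we are done.
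\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:val}]
Sum Lemma~\ref{lem:local} over $P\in\ell$ and use \eqref{eq:hurwitz},
\eqref{eq:degB}. Part a) gives $v(\ell)\leq14+12$ for $n=2$ and
$v(\ell)\leq17+12$ for $n=3$. Part b) gives $v(\ell)\leq20+9$ for $n=4$.
\end{proof}

\subsection{A line of valency 29}
The next example completes the proof of Theorem~\ref{thm1}.

\begin{example}\label{ex:29}
For $c\in\CC$ let $X_c=V(G_0+c\,G_1)$, where
\begin{align*}
G_0&=w^3(zw-2xy+4yz)-x^3(xy-2zw+4yz),\\
G_1&=(y^3-z^3)(xy+zw+yz).
\end{align*}
We claim that for general $c$ the quintic $X_c$ is smooth and the line
$\ell=V(y,z)$ has valency $29$.

\smallskip\noindent
\emph{The lines.} Every $X_c$ contains $\ell$ and the five lines
\[
V(x,z),\qquad V(w,y),\qquad V(x-\omega w,\,z-\omega y)\quad(\omega^3=1),
\]
which meet $\ell$ at $x/w=0,\infty,\omega$. Next put $s=t^3$ and
$\kappa=\frac{s-1}{(s+2)(2s+1)}$, and consider the line through $(1:t:0:0)$
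parametrized by
\[
\tau\mapsto\bigl(1+\tau\,:\,t(1-\tau)\,:\,\kappa(2s+1)\tau\,:\,
\kappa(s+2)t\tau\bigr).
\]
On this line we have
\begin{align*}
zw-2xy+4yz&=-3\kappa st\tau(1-3\tau), &
xy+zw+yz&=3\kappa(s+1)t\tau,\\
xy-2zw+4yz&=-3\kappa t\tau(1+3\tau), &
y^3-z^3&=-\kappa^3(s-1)^3(s+1)\tau^3 .
\end{align*}
Since $(1+\tau)^3(1-3\tau)-(1-\tau)^3(1+3\tau)=-16\tau^3$, it follows that
\[
G_0=48\kappa st\,\tau^4,\qquad G_1=-3\kappa^4(s-1)^3(s+1)^2t\,\tau^4 .
\]
So the line lies on $X_c$ as soon as
\[
c=\frac{16\,s\,(s+2)^3(2s+1)^3}{(s-1)^6(s+1)^2}.
\]
The right-hand side is a rational function of degree $24$ in $t$. For general
$c$ there are thus $24$ distinct solutions $t$, all with
$s\notin\{0,\pm1,-2,-\frac12,\infty\}$. Altogether we have found $29$ lines
meeting $\ell$ in distinct points.

\smallskip\noindent
\emph{Smoothness.} By Bertini's theorem we only have to consider the base
points of the pencil. Along $\ell$ we have $dG_1=0$ and
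\[
dG_0=w(w^3+2x^3)\,dz-x(2w^3+x^3)\,dy\neq0,
\]
so every $X_c$ is smooth there. The surface $V(G_1)$ consists of a smooth
quadric $Q$ and three planes through $\ell$. The planes are permuted by the
automorphisms $(x,z)\mapsto(\omega x,\omega z)$ of $X_c$, so it is enough to
consider $Q$ and the plane $\Pi=V(y-z)$.

The line residual to $\ell$ in $Q\cap\Pi$ is $y=z=-w-x$. On it,
$G_0=3y^4(w-x)$ has only a simple zero away from $\ell$. At that point
$dG_0\neq0=dG_1$, so every $X_c$ is smooth there as well.

At the remaining base points $dG_1\neq0$. Such a point is singular on at most
one $X_c$, and only if it is a singular point of the curve cut out by $G_0$ on
$\Pi$ or $Q$. Hence it suffices to see that these two curves are reduced. On
$\Pi$,
\[
G_0=y\,(w-x)\bigl((w-x)^2(w+x)+4y(w^2+wx+x^2)\bigr),
\]
which is square-free. In the chart $(\nu:-\sigma(\nu+1):1:\sigma)$ of
$Q\cong\PP^1\times\PP^1$,
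\[
G_0=3\sigma\bigl(\nu^3(\nu+2)-\sigma^3(\nu+1)^3(\nu-1)\bigr).
\]
This is square-free of bidegree $(4,4)$. The whole curve has bidegree $(5,5)$,
so the two rulings at infinity occur once each, and the claim follows.
\end{example}

\begin{rem}
In Example~\ref{ex:29} the map $\pi|_\ell=t(t^3+2)/(2t^3+1)$ has $r_P=2$ at
the three points $t=\omega$. One of the $29$ lines passes through each of
them, and $26$ meet $\ell$ elsewhere. This is precisely the configuration
which is ruled out in \cite[\S6.3.1]{RS} by a computation not reproduced
there.
\end{rem}

\section{Multiple components of the flecnodal divisor}\label{s:flec}

We need a local equation of the flecnodal divisor, so we recall its classical
construction as a resultant (cf.~\cite{Clebsch}, \cite[\S8]{Kollar}). Let
$P\in\CC^4$ represent a point of $X$, and let $T\subset\CC^4$ be the cone over
the tangent plane. For $U\in T$ write
\[
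f(P+\tau U)=f_2(U)\,\tau^2+f_3(U)\,\tau^3+\dots ,
\]
where $f_j$ has degree $5-j$ in $P$. Replacing $U$ by $U+cP$ leaves $f_2$
unchanged and adds $3cf_2$ to $f_3$. Hence the resultant of $f_2$ and $f_3$,
taken on a complement of $P$ in $T$, depends only on $P$ and on a basis of
$T/\CC P$. It has degree $3$ in $f_2$ and degree $2$ in $f_3$, and a change of
basis multiplies it by the sixth power of the determinant. The spaces
$T/\CC P$ form the bundle $T_X(-1)$, whose determinant is $\mO_X(-3)$. So the
resultant is a section
\[
\Phi\in H^0\bigl(X,\mO_X(3\cdot3+2\cdot2+6\cdot3)\bigr)
=H^0\bigl(X,\mO_X(31)\bigr).
\]

Suppose that $X$ is locally a graph $z=g(x,y)$ in affine coordinates. With an
indeterminate $p$, put
\[
g_j(p)=(p\,\partial_x+\partial_y)^jg .
\]
The tangent line with direction $dx/dy=p$ meets $X$ with multiplicity greater
than $j$ if and only if $g_2(p)=\dots=g_j(p)=0$. As $f$ is a unit times $g-z$,
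the pair $(f_2,f_3)$ agrees with $(g_2,g_3)$ up to units and adding a multiple
of $g_2$ to $g_3$. Therefore, wherever $g_{xx}\neq0$,
\begin{equation}\label{eq:Phi}
\Phi=\text{unit}\cdot g_3(p_1)\,g_3(p_2),
\qquad\text{where $p_1,p_2$ are the roots of $g_2$.}
\end{equation}

The next result may be viewed as a quantitative form of the theorem of Monge,
Salmon and Cayley that $\Phi$ vanishes identically only on ruled surfaces.

\begin{prop}\label{prop:mult}
If an irreducible curve $C\subset X$ is not a line, then $\Phi$ vanishes to
order at most $4$ along $C$.
\end{prop}

\begin{proof}
Let $P$ be a general point of $C$. Then $P$ lies on no line of $X$. Since the
Gauss map is not constant on $C$, the second derivatives of $g$ do not all
vanish at $P$, and we can choose the affine coordinates such that
$g_{xx}(P)\neq0$. Let $\xi,\eta$ be holomorphic coordinates on $X$ centered at
$P$ with $C=\{\eta=0\}$. The discriminant of $g_2$ defines the ramification
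divisor of the Gauss map, so near the general point $P$ it has no zeros
outside $C$. Hence $p_1,p_2$ are convergent power series in $\xi$ and
$\eta^{1/2}$. Write $\ord$ for the order in $\eta$ on
$\CC\{\xi,\eta^{1/2}\}[\eta^{-1}]$. The derivations $\partial_x,\partial_y$
lower $\ord$ by at most one.

From now on let $p$ be one of the functions $p_1,p_2$, and put
$\varphi_j=g_j(p)$. Then $\varphi_2=0$, and by \eqref{eq:Phi} it suffices to
show that $\ord(\varphi_3)\leq2$.

Let $\psi_j=(\partial_xg_j)(p)$, where $\partial_x$ acts only on the
coefficients of the polynomial $g_j$, and let $D$ be the vector field
$p\,\partial_x+\partial_y$. The derivative of the polynomial $g_{j+1}$ is
$(j+1)\,\partial_xg_j$, and $(\partial_yg_j)(p)=\varphi_{j+1}-p\psi_j$. So the
chain rule gives
\begin{align*}
D\varphi_{j+1}&=\varphi_{j+2}+(j+1)\,\psi_j\,Dp,\\
p_y\,\partial_x\varphi_j-p_x\,\partial_y\varphi_j
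&=p_y\psi_j-p_x(\varphi_{j+1}-p\psi_j)=\psi_j\,Dp-p_x\varphi_{j+1}.
\end{align*}
Eliminating $\psi_j\,Dp$, we obtain the recursion
\begin{equation}\label{eq:rec}
\varphi_{j+2}=D\varphi_{j+1}-(j+1)\bigl(p_x\varphi_{j+1}
+p_y\,\partial_x\varphi_j-p_x\,\partial_y\varphi_j\bigr).
\end{equation}
Here $\ord(p)\geq0$, so $p_x$ and $p_y$ have order at least $-1$. Since
$\varphi_2=0$, the cases $j=2,3$ of \eqref{eq:rec} yield
\[
\ord(\varphi_4)\geq\ord(\varphi_3)-1,\qquad
\ord(\varphi_5)\geq\ord(\varphi_3)-2 .
\]
If $\ord(\varphi_3)>2$, then $\varphi_2,\dots,\varphi_5$ all vanish at $P$.
The tangent line at $P$ with direction $p(P)$ then meets the quintic with
multiplicity at least six, so it lies on $X$. This contradicts the choice of
$P$.
\end{proof}

In particular $\Phi\neq0$. Its zero divisor $\mF\in|31H|$, of degree $155$, is
the \emph{flecnodal divisor} of $X$. The second claim of the following lemma
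was stated by Segre and proved in \cite[Prop.~2.1]{BR}.

\begin{lemm}\label{lem:double}
Every line $\ell\subset X$ is a component of $\mF$. If $\ell$ is of the second
kind, then its multiplicity in $\mF$ is at least two.
\end{lemm}

\begin{proof}
At a general point $P\in\ell$, the roots $p_1,p_2$ are the directions of
$\ell$ and $m_P$. They are distinct, so both factors in \eqref{eq:Phi} are
holomorphic near $P$. The first factor vanishes along $\ell$ because
$\ell\subset X$. If $n\geq3$, then $m_P$ meets $X$ with multiplicity
$n+1\geq4$, so the second factor vanishes along $\ell$ too.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s:pf}

Suppose that $X$ contains $M\geq126$ lines, $M_2$ of which are of the second
kind. Let $\mL$ be the sum of all lines. By Lemma~\ref{lem:double}, the
divisor
\[
\mR=\mF-\mL,\qquad\deg(\mR)=155-M,
\]
is effective and contains all lines of the second kind. Every line $\ell$
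satisfies
\[
\ell.\mL=v(\ell)-3,\qquad \ell.\mR=34-v(\ell).
\]
We estimate $\mL.\mR$ from both sides.

\subsection{The upper bound}
Let $C$ be a component of $\mR$ with $\deg(C)\geq2$, and let $\mu$ be its
multiplicity. Then $\mu\leq4$ by Proposition~\ref{prop:mult}, and
$C^2\geq-2\deg(C)$ by \eqref{eq:adj}. Since $C.(\mR-\mu C)\geq0$, we get
\[
C.\mL\leq C.\mF-\mu\,C^2\leq39\deg(C).
\]
If instead $C$ is a line, then $C.\mL\leq26=39-13$ by
Proposition~\ref{prop:val}. Summing over the components of $\mR$ with their
multiplicities gives
\begin{equation}\label{eq:upper}
\mL.\mR\leq39\,(155-M)-13M_2 .
\end{equation}

\subsection{The lower bound}
If $\ell_1,\dots,\ell_5$ are the lines in a split plane, then
\[
M=H.\mL=\sum_{i=1}^5\,(v(\ell_i)-3).
\]
If two of them were of the first kind, Proposition~\ref{prop:val} would give
$M\leq2\cdot23+3\cdot26=124$. So a split plane contains at most one line of
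the first kind, and in particular it contains a line of the second kind. A
line lies in at most seven split planes, as each of them adds four to its
valency. Hence there are at most $7M_2$ split planes.

By Lemma~\ref{lem:25}, it follows that at most $7M_2$ lines of the first kind
have valency $26$. The other lines of the first kind have valency at most
$25$, and those of the second kind at most $29$. Therefore
\begin{equation}\label{eq:lower}
\mL.\mR=\sum_\ell\,(34-v(\ell))\geq9M-7M_2-4M_2 .
\end{equation}

\subsection{Conclusion}
Together, \eqref{eq:upper} and \eqref{eq:lower} yield
\[
48M\leq39\cdot155-2M_2\leq6045<48\cdot126 .
\]
This contradiction proves Theorem~\ref{thm2}. \qed

\begin{rem}
The recursion \eqref{eq:rec} does not involve the degree of the surface. On a
smooth surface of degree $d\geq3$ it gives
$\ord(\varphi_j)\geq\ord(\varphi_3)-(j-3)$ for all $j\geq3$. So any curve
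other than a line has multiplicity at most $2(d-3)$ in the flecnodal divisor.
\end{rem}

\end{document}
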